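\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb}

\DeclareMathOperator{\chr}{char}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\Sc}{\mathcal{S}}

\begin{document}

\parskip=10pt plus 2pt minus 2pt

\title[Automatic Realization of Two-Generator $p$-Groups]
{Automatic Realization of All Two-Generator $p$-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

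\begin{abstract}
Let $p$ be an odd prime and $F$ a field containing a primitive $p$th
root of unity. We prove that if the Heisenberg group of order $p^3$ is
a Galois group over $F$, then so is every finite $p$-group on two
generators. No further finite group can be added to this list, and no
finiteness assumption is made on $F^\times/F^{\times p}$.
\end{abstract}


\maketitle

\section*{Introduction}

Let $p>2$ be a prime, and let $E$ be the Heisenberg group, the
nonabelian group of order $p^3$ and exponent $p$. In this paper we
determine, for the class of fields containing a primitive $p$th root
of unity $\xi_p$, all finite groups whose occurrence as a Galois group
is forced by that of $E$. They are precisely the $p$-groups that can
be generated by two elements.

Min\'a\v{c} and Swallow \cite[Theorem~1]{MS} proved that a field with
an $E$-extension also has an extension with group
$\Z/p\Z\wr\Z/p\Z$. Their method was extended to cyclic quotients of
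order $p^n$ by Min\'a\v{c}, Schultz, and Swallow \cite{MSS}, and to
arbitrary elementary abelian kernels by Schultz \cite{Sc}. (See also
\cite{Br,CMS,Wh}.) For odd $p$, the groups forced in these results are
metabelian. Ours have unbounded derived length.

Two other lines of work are close to ours. A field containing $\xi_p$
has no $E$-extension exactly when it is $p$-rigid, and if it is not
$p$-rigid then its maximal pro-$p$ Galois group has a nonabelian free
\emph{subgroup} \cite{CMQ,Wa}. Our concern is with \emph{quotients}.
When $F^\times/F^{\times p}$ is finite, our theorem can be read off
from the Elementary Type Conjecture, which Pstr\k{a}gowski has
recently proved \cite{Ps}. That result does not cover infinite
$F^\times/F^{\times p}$, and we do not use it.

In one respect we fall short. The automatic realization in \cite{MS}
holds over every field, while ours requires $\xi_p\in F$ or
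$\chr F=p$. Over any other field $F$ we obtain the groups only over
$F(\xi_p)$. Roots of unity of order $p^2$ or higher are never assumed.

In Section~\ref{se:main} we give an example and state the Main
Theorem. Section~\ref{se:prelims} collects the tools. In
Section~\ref{se:thin} we solve two families of embedding problems over
a field of constants whose maximal pro-$p$ Galois group is $\Z_p$. We
apply these to finite constant fields in Section~\ref{se:finite} and
to constant fields of characteristic zero in Section~\ref{se:zero}.
Section~\ref{se:proof} contains the proof of the Main Theorem.

\section{Example and Main Theorem}\label{se:main}

For a field $F$, write $J_F=F^\times/F^{\times p}$, let $G_F$ be the
absolute Galois group, and let $F(p)$ be the maximal pro-$p$
extension. Suppose that $\xi_p\in F$ and that $F$ has an
$E$-extension. We will see in Section~\ref{se:proof} that there is
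then an element $y\in F\setminus\{0,1\}$ such that
\begin{equation}\label{eq:indep}
    [y] \text{ and } [1-y] \text{ are linearly independent in } J_F.
\end{equation}

As an example, assume that $F$ contains a field $k$ with $\xi_p\in k$
and $J_k=1$. Put $X=\PP^1_k\setminus\{0,1,\infty\}$, with coordinate
$t$. We have $\Br(k)[p]=0$ by the Merkurjev--Suslin theorem, and hence
$H^2(X,\Fp)=0$. (See Section~\ref{se:obs}.) The maximal pro-$p$
quotient of $\pi_1(X)$ is therefore free, and the Kummer characters of
$t$ and $1-t$ form a basis of its $\Fp$-valued characters. The point
$y\in X(F)$ gives a homomorphism from $G_F$ to this free group, which
is surjective by \eqref{eq:indep}. Hence every two-generator $p$-group
is a Galois group over $F$. This use of the three-punctured line
follows Anderson and Ihara \cite{AI} and Wickelgren \cite{Wi}.

In general the constants interfere. If $F=\mathbb{F}_q(y)$ and $p$
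divides $q-1$ exactly once, then $F(\sqrt[p]{y})$ does not even embed
in a cyclic extension of degree $p^2$, and $F$ has no
$\Z_p^2$-extension. Thus we can neither keep the pair $y,1-y$ nor hope
for a free pro-$p$ quotient. Nevertheless all the finite quotients
occur.

\begin{theorem}[Main Theorem]\label{th:main}
    Let $p$ be an odd prime.

    {\bf A)} Let $F$ be a field with $\xi_p\in F$ or $\chr F=p$. Then
    the following are equivalent:
    \begin{enumerate}
        \item\label{m1} $E$ is a Galois group over $F$.
        \item\label{m2} Some finite two-generator $p$-group that is
        not metacyclic is a Galois group over $F$.
        \item\label{m3} Every finite two-generator $p$-group is a
        Galois group over $F$.
    \end{enumerate}

    {\bf B)} If $\xi_p\in F$, these conditions are also equivalent to
    \begin{enumerate}
        \setcounter{enumi}{3}
        \item\label{m4} Some $y\in F\setminus\{0,1\}$ satisfies
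        \eqref{eq:indep}.
    \end{enumerate}

    {\bf C)} There is a field containing $\xi_p$ that satisfies these
    conditions and whose finite Galois groups are all two-generator
    $p$-groups.
\end{theorem}

Hilbert irreducibility gives (\ref{m4}). In particular, \emph{every
finite two-generator $p$-group is a Galois group over every Hilbertian
field containing $\xi_p$}. If $\xi_p\in F$ and the conditions fail,
then $F$ is $p$-rigid and $\Gal(F(p)/F)$ is known explicitly
\cite{Wa}. So the theorem decides which two-generator $p$-groups occur
over any field containing $\xi_p$.

\begin{remark*}
    We do not know whether part A holds for every field. Applied to
    $\Q(p)(t)$, it would give a regular realization of every
    two-generator $p$-group over $\Q(p)$. To our knowledge this case
    of the regular inverse Galois problem is open.
\end{remark*}

\section{Preliminaries}\label{se:prelims}

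In Sections~\ref{se:prelims}--\ref{se:zero} all base fields contain
$\xi_p$, and we identify $\mu_p$ with $\Fp$. Homomorphisms of
profinite groups are continuous, and base points are suppressed. We
write $H^i(\,\cdot\,)$ for profinite or \'etale cohomology with
coefficients in $\Fp$.

\subsection{Groups}\

Fix a noncyclic finite $p$-group $\Gamma$ with generators
$\gamma_1,\gamma_2$, and use them to identify the Frattini quotient
$\bar\Gamma$ with $\Fp^2$. A subgroup of $\Gamma$ that maps onto
$\bar\Gamma$ is all of $\Gamma$. Our goal is to realize $\Gamma$ over
a field satisfying \eqref{eq:indep}.

\begin{lemma}\label{le:cover}
    For every finite $p$-group $Q$ there is a surjection of finite
    $p$-groups $\tilde Q\to Q$ such that every subgroup of $\tilde Q$
    with noncyclic image in $Q$ has $\Gamma$ as a quotient.
\end{lemma}

\begin{proof}
    Write $Q$ as a quotient of a free pro-$p$ group $\Phi$. For each
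    noncyclic subgroup $Q'\subset Q$ choose a surjection
    $Q'\to\bar\Gamma$. The preimage $\Phi'$ of $Q'$ is an open
    subgroup of $\Phi$, hence free. So $\Phi'\to Q'\to\bar\Gamma$
    lifts to $\psi_{Q'}\colon\Phi'\to\Gamma$. Let $\tilde Q$ be the
    quotient of $\Phi$ by an open normal subgroup contained in
    $\ker(\Phi\to Q)$ and in every $\ker\psi_{Q'}$. A subgroup of
    $\tilde Q$ with image $Q'$ maps onto $\bar\Gamma$, and so
    $\psi_{Q'}$ maps it onto $\Gamma$.
\end{proof}

\subsection{Obstructions}\label{se:obs}\

We use the following standard facts. (See \cite{GS,Mi}.)

(a) A surjection of finite $p$-groups with kernel of order $p^r$ is a
composite of $r$ central extensions by $\Fp$. For a connected scheme
$X$, the obstruction to lifting a homomorphism on $\pi_1(X)$ through
one of them lies in $H^2(\pi_1(X))$. This group injects into $H^2(X)$,
as does $H^2$ of the maximal pro-$p$ quotient of $\pi_1(X)$.
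Consequently, if $X_r\to\dots\to X_0$ are maps of connected schemes
and every $H^2(X_j)\to H^2(X_{j+1})$ is zero, then a homomorphism on
$\pi_1(X_0)$ lifts through all $r$ steps after restriction to
$\pi_1(X_r)$.

(b) There is an exact sequence
$0\to\Pic(X)/p\to H^2(X)\to\Br(X)[p]\to 0$. If $X$ is regular and
integral, $\Br(X)$ injects into the Brauer group of the function
field.

(c) For a set $S$ of closed points on a smooth curve $X$, the residue
maps give an exact sequence
\begin{equation*}
    H^2(X)\to H^2(X\setminus S)\to\bigoplus_{P\in S}H^1(P).
\end{equation*}
Under a finite map of curves, a residue is restricted to the new
residue field and multiplied by the ramification index.

(d) A class in $\Br(K(t))[p]$ with no residues on $\Af^1$ comes from
$\Br(K)[p]$ (Faddeev). A class of order dividing $p$ in the Brauer
group of a global function field is zero if it has no residues
(Hasse).

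\subsection{Thin Fields and Kummer Representations}\

\begin{definition*}
    A field $K$ containing $\xi_p$ is \emph{thin} if $|J_K|=p$ and
    $\Br(K)[p]=0$.
\end{definition*}

Finite fields containing $\xi_p$ are thin. Let $K$ be thin and
$u\in K^\times\setminus K^{\times p}$. The polynomials $t^{p^j}-u$ are
irreducible, so $\Gal(K(p)/K)\cong\Z_p$, with layers
$K_j=K(u^{1/p^j})$. Each $H^1(K_j)$ has order $p$, and
\begin{equation}\label{eq:die}
    \text{the restriction } H^1(K_j)\to H^1(K_{j+1}) \text{ is zero.}
\end{equation}

For $m\ge 1$ we have $\mu_{p^m}\subset K_m$. Set
\begin{equation*}
    Q_m=\mu_{p^m}\rtimes\Gal(K_m/K).
\end{equation*}
Choose $\tilde Q_m\to Q_m$ as in Lemma~\ref{le:cover}, and let
$p^{r(m)}$ be the order of its kernel. Enlarging $\tilde Q_m$, we
assume $r(m)\ge m$. For a unit $g$ on a connected $K$-scheme $X$, the
Kummer cocycle of a $p^m$th root of $g$ and the action on $K_m$ define
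a homomorphism $\rho_g\colon\pi_1(X)\to Q_m$.

\begin{lemma}\label{le:cyclic}
    Let $K$ be thin and algebraically closed in $F$, and let
    $g\in F^\times$. If $\rho_g\colon G_F\to Q_m$ has cyclic image,
    then $g\in K^\times F^{\times p^m}$.
\end{lemma}

\begin{proof}
    If $q\equiv 1\bmod p$, then $p^m$ divides $1+q+\dots+q^{p^m-1}$.
    Hence $Q_m$ has exponent $p^m$. The image of $\rho_g$ maps onto
    $\Gal(K_m/K)$, and being cyclic it maps isomorphically. The Kummer
    cocycle of $g$ therefore factors through $\Gal(K_m/K)$. By
    Hilbert's Theorem~90 it is $\sigma\mapsto\sigma(\beta)/\beta$ for
    some $\beta\in K_m^\times$. Then $\beta^{p^m}\in K$ and
    $g^{1/p^m}/\beta\in F$.
\end{proof}

\subsection{Shrinking}\

The next lemma is a Ramsey-theoretic form of Shafarevich's shrinking
procedure \cite[Section~9.6]{NSW}.

\begin{lemma}\label{le:shrink}
    Let $K$ be thin, $m\ge 1$, and $r=r(m)$. Let
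    \begin{equation*}
        G_r\to\dots\to G_0\to\Gal(K(p)/K)
    \end{equation*}
    be homomorphisms of profinite groups such that each
    $H^2(G_j)\to H^2(G_{j+1})$ has finite image. Let
    $\eta_i\colon G_0\to\mu_{p^m}$, $i\in\N$, be cocycles. For finite
    $I\subset\N$ let $\rho_I\colon G_0\to Q_m$ be the homomorphism
    defined by $\prod_{i\in I}\eta_i$. Then for some nonempty $I$ the
    restriction of $\rho_I$ to $G_r$ lifts to $\tilde Q_m$.
\end{lemma}

\begin{proof}
    Say that a function $\varphi$ from the finite subsets of $\N$ to
    an $\Fp$-vector space has \emph{degree} at most $d$ if
    \begin{equation*}
        \varphi(I)=\sum_{I'\subset I,\ |I'|\le d}\hat\varphi(I').
    \end{equation*}
    By M\"obius inversion the coefficients $\hat\varphi(I')$ are
    unique, and they are linear combinations of values of $\varphi$.
    Degree bounds add when $\Fp$-valued functions are multiplied. Say
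    that a function to a finite set has \emph{complexity} at most $d$
    if its composite with every map to $\Fp$ has degree at most $d$.

    Given disjoint nonempty finite sets $I_1,I_2,\ldots$, we may
    \emph{regroup} by substituting $\bigcup_{i\in I}I_i$ for $I$. This
    increases neither degree nor complexity, and it is enough to prove
    the lemma after regrouping.

    Factor $\tilde Q_m=Q^{(r)}\to\dots\to Q^{(0)}=Q_m$ into central
    extensions by $\Fp$. We show by induction on $j$ that, after
    regrouping, there are lifts $\rho_I^{(j)}\colon G_j\to Q^{(j)}$ of
    the $\rho_I$ and a number $d$ such that:
    \begin{enumerate}
        \item for each $\sigma\in G_j$, the function
        $I\mapsto\rho_I^{(j)}(\sigma)$ has complexity at most $d$;
        \item $\rho_\emptyset^{(j)}$ is the pullback of a homomorphism
        on $\Gal(K(p)/K)\cong\Z_p$.
    \end{enumerate}
    For $j=0$, expand $\prod_{i\in I}(1+(\eta_i(\sigma)-1))$ in the
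    group ring $\Fp[\mu_{p^m}]$. The $p^m$th power of the augmentation
    ideal is zero, so $d=p^m$ will do.

    Assume the claim for some $j<r$. Choose a generator $z$ of the
    kernel of $Q^{(j+1)}\to Q^{(j)}$ and a set-theoretic section $s$.
    Let $e(I)$ be the pullback to $G_{j+1}$, by $\rho_I^{(j)}$, of the
    factor set of $s$. Then $e$ is a function of degree at most $2d$
    with values in the space of $2$-cocycles. The classes of its
    coefficients $\hat e(I')$ lie in the finite image of $H^2(G_j)$.
    The class of $\hat e(\emptyset)$ is zero, by (2) and because
    $H^2(\Z_p)=0$.

    By Ramsey's theorem there is an infinite subset of $\N$ on which
    the class of $\hat e(I')$ depends only on $|I'|$; call this class
    $\beta_{|I'|}$. Divide the subset into blocks whose common size is
    a power of $p$ greater than $2d$. If $I$ is a finite union of
    blocks, then
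    \begin{equation*}
        [e(I)]=\sum_{i=1}^{2d}\binom{|I|}{i}\beta_i=0.
    \end{equation*}
    Regroup by these blocks. Every new coefficient $\hat e(I')$ is
    then the coboundary of a cochain $\hat b(I')$, and we choose
    $\hat b(\emptyset)$ to come from $\Z_p$. Put
    $b(I)=\sum_{I'\subset I,\,|I'|\le 2d}\hat b(I')$. Then
    \begin{equation*}
        \rho_I^{(j+1)}(\sigma)=s(\rho_I^{(j)}(\sigma))\,z^{-b(I)(\sigma)}
    \end{equation*}
    is a homomorphism lifting $\rho_I^{(j)}$. It satisfies (2), and it
    satisfies (1) with $d+2d(p-1)$ in place of $d$.
\end{proof}

\subsection{Valuations}\label{se:val}\

A valuation on $K$, with maximal ideal $\m$, is \emph{$p$-henselian}
if it extends uniquely to $K(p)$. We call it \emph{compatible} if
$1+\m\subset K^{\times p}$. A $p$-henselian valuation satisfies
$1+p^2\m\subset K^{\times p}$, and in residue characteristic other
than $p$ the two notions agree \cite[Section~1]{Ko}. We also need the
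following result of Koenigsmann \cite[Corollary~2.2]{Ko} (see also
\cite{JK}): among fields $K\neq K(p)$ containing $\xi_p$, the
existence of a nontrivial $p$-henselian valuation is preserved under
elementary equivalence.

Suppose that $|J_K|=p$, and let $\kappa\colon K^\times\to\Fp$ be a
homomorphism with kernel $K^{\times p}$. Note that $\kappa(-1)=0$.

\begin{definition*}
    A subset $B\subset K$ is a \emph{clan} if, for each
    $z\in K\setminus B$, the value $\kappa(z-b)$ is the same for all
    $b\in B$.
\end{definition*}

This is Gallai's notion of a module in a graph \cite{Ga}, applied to
the edge coloring $\kappa(a-b)$. Intersections of clans are clans, and
so are images of clans under affine bijections.

\begin{lemma}\label{le:clan}
    Suppose that $|J_K|=p$.
    \begin{enumerate}
        \item If there is no $s\in K\setminus\{0,1\}$ with $0$,
        $\kappa(s)$, $\kappa(1-s)$ distinct, then $K$ has a nontrivial
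        compatible valuation.
        \item If there is such an $s$, then the smallest clan $R$
        containing $0$ and $1$ is a compatible valuation ring of $K$.
        \item If $K$ is algebraic over $\Q$, no compatible valuation
        of $K$ has residue characteristic $p$.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (1) Put $T=K^{\times p}$. The hypothesis says that
    $T+xT\subset T\cup xT$ for all $x\in K^\times\setminus T$. By the
    theorem of Arason, Elman, and Jacob \cite[Theorem~2.16]{AEJ},
    there is then a valuation ring $O$ with $1+\m\subset T$ and
    $[O^\times T:T]\le 2$. Since $p>2$, we have $O\neq K$.

    (2) The smallest clan containing distinct points $a,a'$ is
    $a+(a'-a)R$. A clan containing two of $0,1,s$ contains the third.
    Hence
    \begin{equation*}
        R=1-R=sR=s+(1-s)R=1-(1-s)R.
    \end{equation*}
    It follows that $(1-s)R=R$, then that $s+R=R$, and then, on
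    dividing by $s$, that $1+R=R$. For $a\in R$ the clan $R$ contains
    $0$, $a$, and $a+1$, so $aR\subset R$ and $a+R\subset R$. Since
    also $-1\in R$, we see that $R$ is a ring in which $s$ is a unit.

    If $z\notin R$ then $\kappa(z-1)=\kappa(z)$, that is,
    $\kappa(1-1/z)=0$. Suppose that also $1/z\notin R$. Then
    $\kappa(1-z)=0$, so $\kappa(z)=0$. The same reasoning applies to
    $sz$ and gives $\kappa(s)=0$, a contradiction. Thus $R$ is a
    valuation ring. The nonzero elements of its maximal ideal are the
    $1/z$ with $z\notin R$, so it is compatible.

    (3) Let $v$ be a valuation of $K$ of residue characteristic $p$.
    We claim that
    \begin{equation}\label{eq:wild}
        0<v(z)\le v(p),\quad v(z)\notin p\,v(K^\times)
        \quad\Longrightarrow\quad 1+z\notin K^{\times p}.
    \end{equation}
    Indeed, if $1+z=(1+w)^p$ then $v(w)>0$ and $v(z-w^p)>v(p)$, so
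    $v(z)=pv(w)$. Now suppose $v$ is compatible. The residue field is
    perfect, so all units are $p$th powers, and the value group is not
    $p$-divisible. As this group is a subgroup of $\Q$, it is cyclic
    or dense. In either case some $z$ satisfies the left side of
    \eqref{eq:wild}, contradicting compatibility.
\end{proof}

\section{Embedding Problems over a Thin Constant Field}\label{se:thin}

Throughout this section $K$ is thin and
$u\in K^\times\setminus K^{\times p}$. We first kill obstructions by a
change of variable, a device used by Mestre \cite{Me} for Brauer
classes of order two.

\begin{proposition}\label{pr:tower}
    Let $X_n=\Spec K[t,\,1/t,\,1/(1-ut^{p^n})]$. If $n\ge r(m)$, then
    $\rho_{1-ut^{p^n}}\colon\pi_1(X_n)\to Q_m$ lifts to $\tilde Q_m$.
\end{proposition}

\begin{proof}
    Map $X_{j+1}$ to $X_j$ by $t\mapsto t^p$. The complement of $X_j$
    in $\Af^1$ consists of $0$ and one point with residue field $K_j$.
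    Pull a class in $H^2(X_j)$ back to $X_{j+1}$. Its residue at $0$
    vanishes because the ramification index is $p$. Its residue at the
    other point vanishes by \eqref{eq:die}. Since $\Pic(X_{j+1})=0$
    and $\Br(K)[p]=0$, the pullback is zero by (b) and (d). Now apply
    (a) to $\rho_{1-ut}\colon\pi_1(X_0)\to Q_m$.
\end{proof}

For the rest of this section, suppose that $K$ is algebraically closed
in a field $F$ \emph{that has no $\Gamma$-extension}. Put
$U_m=K^\times F^{\times p^m}$. Then
\begin{equation}\label{eq:key}
    x\in U_{r(m)}\setminus F^{\times p}\quad\Longrightarrow\quad
    1-x\in U_m.
\end{equation}
To see this, write $x=u'z^{p^n}$ with $n=r(m)$, $z\in F^\times$, and
$u'\in K^\times\setminus K^{\times p}$. Apply
Proposition~\ref{pr:tower} to $u'$ and specialize $t$ to $z$. We find
that $\rho_{1-x}\colon G_F\to Q_m$ lifts to $\tilde Q_m$. Its image is
cyclic by Lemma~\ref{le:cover}, and Lemma~\ref{le:cyclic} gives
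\eqref{eq:key}.

Now fix $y\in F\setminus K$. Put $y_a=y-a$ for $a\in K$, and
$y_\infty=1$. Define equivalence relations on $\PP^1(K)$ by
\begin{equation*}
    a\sim_m b\quad\Longleftrightarrow\quad y_a/y_b\in U_m.
\end{equation*}
They become finer as $m$ grows. For $N\ge 1$ set
\begin{align*}
    A_N&=\{a\in K^\times : 1-ua^N\in K^{\times p}\},\\
    A_N'&=\{a\in K^\times : 1-u^{-1}a^{-N}\in K^{\times p}\}.
\end{align*}

\begin{proposition}\label{pr:finite}
    For each $m$ there is a power $N$ of $p$ such that $A_N$ or $A_N'$
    meets only finitely many classes of $\sim_m$.
\end{proposition}

\begin{proof}
    Let $h=r(m)$ and $N=p^{r(h)}$. By \eqref{eq:key} there are
    $c\in K^\times$ and $w\in F^\times$ such that the polynomial
    $f=c(1-ut^N)$ satisfies $f(y)=w^{p^h}$. Modulo $p$th powers, $f$
    takes the value $c$ on $A_N$ and the value $cu$ on $A_N'$. So on
    one of these sets, call it $A$, no value of $f$ is a $p$th power.

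    Suppose that $A$ meets infinitely many classes. Since
    $F^\times/U_m$ has finite exponent, we may choose
    $a_1,a_2,\ldots\in A$ such that the class of each $y-a_i$ lies
    outside the subgroup generated by the earlier ones. Then
    \begin{equation}\label{eq:notin}
        g_I:=\prod_{i\in I}(y-a_i)\notin U_m
        \quad\text{for all nonempty finite } I.
    \end{equation}

    Let $Y_0=\Spec K[t,1/f]$, and let $Y_j\to Y_0$ be the connected
    \'etale cover obtained by extracting a $p^j$th root of $f$. The
    group $H^2(Y_0)$ is finite, by (b) and (d). The Galois closure of
    $Y_j\to Y_0$ has $p$-power degree, so the direct image of $\Fp$ is
    a successive extension of copies of $\Fp$. Hence each $H^2(Y_j)$
    is finite.

    Let $Y_j^\circ$ be obtained from $Y_j$ by inverting all $t-a_i$.
    Above $a_i$ there is a single point of $Y_j$, with residue field
    $K_j$. By (c) and \eqref{eq:die}, the image of
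    $H^2(Y_j^\circ)\to H^2(Y_{j+1}^\circ)$ lies in the image of
    $H^2(Y_{j+1})$, and so is finite.

    Apply Lemma~\ref{le:shrink} to the groups $\pi_1(Y_j^\circ)$,
    $0\le j\le h$, and the Kummer cocycles of the $t-a_i$. Then
    specialize at the point $(y,w)\in Y_h^\circ(F)$. We obtain a
    nonempty $I$ for which $\rho_{g_I}\colon G_F\to Q_m$ lifts to
    $\tilde Q_m$. Lemmas~\ref{le:cover} and~\ref{le:cyclic} give
    $g_I\in U_m$, contradicting \eqref{eq:notin}.
\end{proof}

\section{Finite Constant Fields}\label{se:finite}

Let $K$ be a finite field containing $\xi_p$. In this section a
\emph{curve} is smooth, projective, and geometrically connected over
$K$. Call a closed point \emph{admissible} if its degree is $p^i$ for
some $i\ge 0$. Let $\Omega$ be the maximal pro-$p$ extension of $K(t)$
ramified only at admissible points. We restrict the ramification so
that the result can be lifted to characteristic zero.

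\subsection{Auxiliary Points}\

As in the method of Scholz and Reichardt, we allow ramification at
points supplied by the Chebotarev density theorem. For a function $g$
on a curve, let $\Sc(g)$ be the set of admissible points at which $g$
is a unit whose residue is not a $p$th power.

\begin{lemma}\label{le:cheb}
    Let $T$ be a finite set of closed points of a curve $C$, and let
    $g$ be a function with a simple zero outside $T$. Let $D$ be a
    divisor on $C\setminus T$ of degree divisible by $p$. Then there
    is a function $h$, equal to $1$ on $T$, such that $D-\dv h$ is
    congruent modulo $p$ to a divisor supported on
    $\Sc(g)\setminus T$.

    Consequently there is a function with any prescribed nonzero
    values on $T$ whose Kummer character ramifies only in
    $\Sc(g)\setminus T$.
\end{lemma}

\begin{proof}
    By class field theory, the ray class group of modulus $T$, taken
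    modulo $p$, is finite and dual to $H^1(C\setminus T)$. It suffices
    to show that a character $\chi\in H^1(C\setminus T)$ vanishing on
    $\Sc(g)\setminus T$ is a multiple of the degree. Suppose it is
    not. The Kummer character of $g$ ramifies at a point where $\chi$
    does not, so the two characters define a geometrically connected
    $\Fp^2$-cover. By Chebotarev's theorem, in every large degree
    there is a point with Frobenius $(1,1)$. Taking the degree to be a
    large power of $p$ gives a contradiction.

    For the last statement, choose any function $h_0$ with the
    prescribed values, take $D=\dv h_0$, and use $h_0/h$.
\end{proof}

\begin{lemma}\label{le:kill}
    Let $C''\to C'\to C$ be finite maps of curves, and let $S$ be a
    finite set of closed points of $C$. Suppose that $p$ divides
    $\deg(C''/C')$ and the residue degree over $C$ of every point of
    $C'$ above $S$. Let $g$ be a function on $C''$ with a simple zero.
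    Then there is a set $S''$, consisting of the preimage of $S$ and
    finitely many points of $\Sc(g)$, such that
    $H^2(C\setminus S)\to H^2(C''\setminus S'')$ is zero.
\end{lemma}

\begin{proof}
    The group $H^2(C\setminus S)$ is finite, so we may treat one class
    at a time. On $C'$ its residues vanish. By (b) and (d) it becomes
    the class of a divisor. On $C''$ this divisor has degree divisible
    by $p$. Now apply Lemma~\ref{le:cheb} with $T=\emptyset$.
\end{proof}

\subsection{Realization}\

\begin{theorem}\label{th:finite}
    Let $H$ be a closed subgroup of $\Gal(\Omega/K(t))$ on which the
    Kummer characters of $t$ and $1-t$ are independent. Then $\Gamma$
    is a quotient of $H$.
\end{theorem}

\begin{proof}
    Suppose not, and let $L$ be the fixed field of $H$. The example of
    Section~\ref{se:main} shows that $K(p)\not\subset L$. So the
    constant field of $L$ is finite. Replacing $K$ by it does not
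    change $\Omega$, and we assume that $K$ is algebraically closed in
    $L$.

    By a \emph{curve in $L$} we mean the curve of a finite
    subextension of $L/K(t)$. A point on such a curve $C$ is
    admissible exactly when its image in $\PP^1$ is. Hence, for a
    finite set $S$ of admissible points, a homomorphism from
    $\pi_1(C\setminus S)$ to a finite $p$-group induces one on $H$.
    Call a place of $L$ \emph{live} if its residue field is finite.

    \emph{Case 1: there are two live places $w_1,w_2$.} Choose a curve
    $C_0$ in $L$ on which they restrict to distinct points $v_1,v_2$
    having the same residue fields as $w_1,w_2$. Let $|\Gamma|=p^s$
    and $m=2s$, and let $u\in K^\times\setminus K^{\times p}$. Take
    $n\ge r(m)$ so large that the zero of $1-ut^{p^n}$ is unramified
    in $C_0$ and lies below neither $v_i$.

    The complement of $X_n$ in $\PP^1$ consists of admissible points.
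    Proposition~\ref{pr:tower} and Lemmas~\ref{le:cover}
    and~\ref{le:cyclic} therefore give $c\in K^\times$ such that
    $f_0=c(1-ut^{p^n})$ lies in $L^{\times p^m}$. Choose
    $f_1,\dots,f_m\in L$ with $f_{j+1}^p=f_j$, and let $C_j$ be the
    curve of $K(C_0)(f_j)$. This tower is totally ramified above a
    zero of $f_0$. So each step has degree $p$, and $f_j$ has a simple
    zero on $C_j$. A point of $\Sc(f_j)$ is inert in $C_{j+1}$. The
    point above it lies in $\Sc(f_{j+1})$, because $f_{j+1}$ has norm
    $f_j$.

    By Lemma~\ref{le:cheb} there are functions $h_1,h_2$ on $C_0$,
    units at $v_1$ and $v_2$, such that $h_i(v_j)$ is a $p$th power
    exactly when $i\neq j$, and whose Kummer characters ramify only in
    a finite set $S_0\subset\Sc(f_0)$. Looking at $w_1$ and $w_2$, we
    see that these characters are independent on $H$. They define a
    homomorphism $\pi_1(C_0\setminus S_0)\to\bar\Gamma$. Applying
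    Lemma~\ref{le:kill} to $C_{j+2}\to C_{j+1}\to C_j$ for
    $j=0,2,\dots,m-2$, we obtain finite sets $S_j\subset\Sc(f_j)$ for
    which every map
    \begin{equation*}
        H^2(C_j\setminus S_j)\to H^2(C_{j+2}\setminus S_{j+2})
    \end{equation*}
    is zero. By (a) the homomorphism lifts to $\Gamma$ on
    $\pi_1(C_m\setminus S_m)$. The lift maps $H$ onto $\Gamma$, a
    contradiction.

    \emph{Case 2: there is at most one live place.} Denote it by $w$
    if it exists. Call a set of admissible points on a curve in $L$
    \emph{allowed} if it is finite and does not contain the point
    below $w$.

    We first find two characters, independent on $H$, that ramify only
    in an allowed set. If there is no live place, or if $w$ does not
    lie above $0$, $1$, or $\infty$, take those of $t$ and $1-t$.
    Otherwise one of $t$, $1-t$, $(t-1)/t$ has residue $1$ at $w$;
    call it $x$. Choose a curve in $L$ on which the point $v$ below
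    $w$ has the same residue field as $w$. By Lemma~\ref{le:cheb} with
    $T=\{v\}$, there is a function $h$ such that $h(v)$ is not a $p$th
    power and the character of $h$ ramifies only in an allowed set.
    Since $x\notin L^{\times p}$, the characters of $h$ and $x$ are
    independent on $H$.

    Now let $S$ be an allowed set on a curve $C$ in $L$. There is a
    curve $C'$ in $L$ above $C$ on which every point above $S$ has
    residue degree divisible by $p$. Otherwise an inverse limit of
    nonempty finite sets would give a live place above $S$. The
    extension $L/K(t)$ is infinite, since not every place is live, so
    there is a curve $C''$ in $L$ properly above $C'$. Choose $g$ on
    $C''$ with a simple zero, located below $w$ if $w$ exists. The set
    $S''$ of Lemma~\ref{le:kill} is then allowed. Iterating this step
    and using (a), we again map $H$ onto $\Gamma$, a contradiction.
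\end{proof}

\section{Constant Fields of Characteristic Zero}\label{se:zero}

In this section $k$ is an algebraic extension of $\Q(\xi_p)$. We say
that $k$ is \emph{tamely $p$-henselian} if it has a nontrivial
compatible valuation of residue characteristic other than $p$.

\subsection{Algebraic Fields}\

We use the solution of the tame Grunwald problem for nilpotent groups,
due to Harpaz and Wittenberg \cite[Th\'eor\`eme~B]{HW} in combination
with Lucchini Arteche \cite[Section~6]{LA}. (See the introduction of
\cite{HW}.) It says that if $T$ is a finite set of places of a number
field $k_0$, none dividing $p$, then any homomorphisms
$G_{k_{0,v}}\to\Gamma$, $v\in T$, are up to conjugacy the restrictions
of one homomorphism $G_{k_0}\to\Gamma$. For finite $J_k$, the
following proposition should be compared with Efrat's description of
$\Gal(k(p)/k)$ in \cite{Ef}.

\begin{proposition}\label{pr:alg}
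    If $k$ has no $\Gamma$-extension, then $J_k=1$, or $k$ is thin, or
    $k$ is tamely $p$-henselian.
\end{proposition}

\begin{proof}
    For a finite place $w$ of $k$, let $k_w$ be the union of the
    completions at $w$ of the number fields in $k$. Call $w$
    \emph{live} if its local degree over $\Q$ has finite $p$-part. If
    $w$ is live and $k_0\subset k$ is a large enough number field,
    with place $v$ below $w$, then $k_w/k_{0,v}$ has degree prime to
    $p$. A homomorphism from $G_{k_{0,v}}$ to a $p$-group then has the
    same image on $G_{k_w}$. We always take $k_0$ to contain $\xi_p$,
    to be this large for the live places under discussion, and to
    separate them.

    Suppose that $w_1,w_2$ are live places not dividing $p$. Prescribe
    at the place $v_i$ below $w_i$ the unramified homomorphism sending
    Frobenius to $\gamma_i$. The quoted theorem gives a homomorphism
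    $G_k\to\Gamma$ whose image contains conjugates of $\gamma_1$ and
    $\gamma_2$. It is surjective, a contradiction. Hence the live
    places lie above finitely many rational primes.

    Let $T$ be a finite set of places of $k_0$ containing all those
    below live places. Let $\rho_v\colon G_{k_{0,v}}\to\Gamma$,
    $v\in T$, be homomorphisms. By Kummer theory and weak
    approximation there is $\bar\rho\colon G_{k_0}\to\bar\Gamma$
    agreeing with each $\rho_v$ in $\bar\Gamma$. We claim that, for
    any such $\bar\rho$, the restriction to $G_k$ lifts to $\Gamma$.

    We lift through one central extension at a time, enlarging the
    number field inside $k$ and keeping the lift conjugate to $\rho_v$
    at all places above $T$. At each step the obstruction is a Brauer
    class with zero invariants above $T$. No live place lies above any
    of the finitely many places with nonzero invariant. By
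    compactness, some larger number field in $k$ has all local degrees
    above these places divisible by $p$. The obstruction vanishes over
    that field. At each place above $T$, a lift differs from a
    conjugate of the prescribed homomorphism by a character with
    values in $\Fp$. We correct it by a global character, using weak
    approximation. This proves the claim.

    If there are two live places, take $\rho_{v_1},\rho_{v_2}$
    unramified as above and the other $\rho_v$ trivial. The claim
    realizes $\Gamma$ over $k$. So there is at most one live place.

    Suppose that $w$ is the only one, and take $T=\{v\}$. If $w$
    divides $p$, then by Demushkin's theorem \cite[Section~7.5]{NSW}
    the maximal pro-$p$ quotient of $G_{k_{0,v}}$ has generators
    $x_1,\dots,x_d$, $d\ge 4$, and one relation
    $x_1^q[x_1,x_2]\cdots[x_{d-1},x_d]$. Sending $x_2$ to $\gamma_1$,
    $x_4$ to $\gamma_2$, and the other generators to $1$ gives a
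    surjective $\rho_v$. The claim again realizes $\Gamma$. So $w$
    does not divide $p$.

    Suppose that some $z\in 1+\m_w$ is not in $k^{\times p}$, and take
    $k_0$ to contain $z$. Let $\rho_v$ be unramified and send
    Frobenius to $\gamma_1$. We may choose $\bar\rho$ so that its
    second coordinate is the Kummer character of $z$. Then $\bar\rho$
    is surjective on $G_k$, and the claim gives a contradiction. Thus
    $w$ is compatible and $k$ is tamely $p$-henselian.

    Finally, suppose that there is no live place. The compactness
    argument above gives $\Br(k)[p]=0$, and the claim with
    $T=\emptyset$ gives $|J_k|\le p$.
\end{proof}

\subsection{Tamely $p$-Henselian Constants}\

\begin{theorem}\label{th:tame}
    Let $k$ be tamely $p$-henselian and algebraically closed in $F$.
    If some $y\in F$ satisfies \eqref{eq:indep}, then $F$ has a
    $\Gamma$-extension.
\end{theorem}

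\begin{proof}
    Suppose first that $y\in k$. Then either one of $y$, $1-y$,
    $(y-1)/y$ lies in $1+\m$, or $y$ and $1-y$ are both units. The
    units span a subgroup of $J_k$ of order at most $p$, so both cases
    contradict \eqref{eq:indep}. Hence $y$ is transcendental over $k$.

    Inside a henselization of $k$, let $k'$ be the intersection of $k$
    with the henselization of $\Q(\xi_p)$. Its valuation ring $O$ is
    discrete and compatible, with finite residue field $K$. Then
    $J_{k'}$ is spanned by a uniformizer $\pi$ and a unit $u$. By the
    Merkurjev--Suslin theorem $\Br(k')[p]$ is generated by the symbol
    $(u,\pi)$, whose residue is nonzero. Hence $H^2(O)=0$. The ring
    $O_i=O[u^{1/p^i}]$ is a discrete valuation ring, finite \'etale
    over $O$, with residue field $K_i$. Its fraction field lies in
    $k'(p)$, so it too is $p$-henselian. Therefore
    $H^1(O_i)\to H^1(K_i)$ is bijective.

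    For each admissible point of $\Af^1_K$, lift a coordinate of the
    point from $K_i$ to $O_i$, and let $\varphi\in O[t]$ be the
    minimal polynomial of the lift. For $0$ and $1$ take $t$ and
    $t-1$. The zero loci of these polynomials in $\Af^1_O$ are
    disjoint, and each is a copy of some $\Spec O_i$. Let $X$ be
    obtained from $\Af^1_O$ by inverting all of them, and let $X_K$ be
    its special fiber.

    Both $H^1(X)$ and $H^1(X_K)$ have as a basis the classes of $u$
    and the $\varphi$. Since $H^2(\Af^1_O)=H^2(O)=0$, the Gysin
    sequence embeds $H^2(X)$ in a direct sum of groups $H^1(O_i)$.
    This embedding is compatible with reduction, so
    $H^2(X)\to H^2(X_K)$ is injective. A homomorphism of pro-$p$
    groups that is bijective on $H^1$ and injective on $H^2$ is an
    isomorphism \cite[(1.6.15)]{NSW}. By (a), the maximal pro-$p$
    quotient of $\pi_1(X)$ is therefore that of $\pi_1(X_K)$, namely
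    $\Gal(\Omega/K(t))$.

    The point $y\in X(F)$ now gives a homomorphism
    $G_F\to\Gal(\Omega/K(t))$. It pulls the characters of $t$ and
    $1-t$ back to those of $y$ and $1-y$. Apply
    Theorem~\ref{th:finite} to its image.
\end{proof}

\subsection{Thin Constants}\

\begin{theorem}\label{th:thin}
    Let $k$ be thin, not tamely $p$-henselian, and algebraically
    closed in $F$. If some $y\in F$ satisfies \eqref{eq:indep}, then
    $F$ has a $\Gamma$-extension.
\end{theorem}

\begin{proof}
    Suppose not. We have $y\notin k$ because $|J_k|=p$, so the
    notation and results of Section~\ref{se:thin} apply with $K=k$. By
    Lemma~\ref{le:clan}(3), $k$ has no nontrivial compatible
    valuation. By Lemma~\ref{le:clan}(1), there is $s\in k$ with $0$,
    $\kappa(s)$, $\kappa(1-s)$ distinct.

    \emph{Step 1: two properties of the relations $\sim_m$.} First,
    $0$, $1$, $\infty$ are pairwise inequivalent under $\sim_{r(1)}$.
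    Otherwise one of $x=y$, $1-y$, $y/(y-1)$ lies in $U_{r(1)}$. By
    \eqref{eq:key} both $x$ and $1-x$ then lie in $U_1$. But their
    classes in $J_F$ are independent, while $U_1/F^{\times p}$ has
    order $p$.

    Second, let $a\neq a'$ in $\PP^1(k)$, and let
    $g\in\mathrm{PGL}_2(k)$ send $a$ to $0$ and $a'$ to $\infty$. Then
    \begin{equation}\label{eq:cross}
        a\sim_{r(m)}a',\quad b\not\sim_m a,\quad b'\not\sim_m a
        \quad\Longrightarrow\quad g(b')/g(b)\in k^{\times p}.
    \end{equation}
    Indeed, $x=g(y)/g(b)$ is a constant multiple of $y_a/y_{a'}$, and
    $1-x$ is a constant multiple of $y_b/y_{a'}$. So $x\in U_{r(m)}$
    and $1-x\notin U_m$, and \eqref{eq:key} gives $x\in F^{\times p}$.
    The same holds for $g(y)/g(b')$. The quotient of these two
    elements lies in $k\cap F^{\times p}=k^{\times p}$.

    \emph{Step 2: an ultrapower.} Let $\kk$ be the ultrapower of $k$
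    by a nonprincipal ultrafilter on $\N$. Then $|J_\kk|=p$, and
    $\kappa$ extends to $\kk$. For $a=(a_i)$ and $b=(b_i)$ in
    $\PP^1(\kk)$, write $a\sim b$ if for each $m$ we have
    $a_i\sim_m b_i$ for almost all $i$. Then \eqref{eq:cross} holds in
    $\kk$ with $\sim$ in place of both relations.

    The conclusion of \eqref{eq:cross} concerns a cross ratio, so it
    is invariant under $\mathrm{PGL}_2(\kk)$. Let $B$ be a class of
    $\sim$, and let $h\in\mathrm{PGL}_2(\kk)$ satisfy
    $\infty\notin hB$. For $c,c'\in hB$ and $z\in\kk\setminus hB$, the
    cross ratio $(z-c)/(z-c')$ of $c,c',\infty,z$ is then a $p$th
    power. In other words, $hB$ is a clan.

    Let $R$ be the smallest clan of $\kk$ containing $0$ and $1$. By
    Lemma~\ref{le:clan}(2) it is a compatible valuation ring. So is
    $R\cap k$ in $k$, and therefore $k\subset R$.

    Suppose we are given $a_i\neq a_i'$ in $k$ with $a_i\sim_i a_i'$
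    for every $i$. Then $a=(a_i)$ and $a'=(a_i')$ lie in one class
    $B$. By Step~1 there are distinct $b,b'\in\{0,1,\infty\}$ outside
    $B$. Let $h$ send $a,a',b$ to $0,1,\infty$. Then $R\subset hB$,
    and so
    \begin{equation}\label{eq:z}
        z:=h(b')=\frac{(b'-a)(a'-b)}{(a'-a)(b'-b)}\notin R.
    \end{equation}
    Here factors containing $\infty$ are to be omitted.

    \emph{Step 3: $k$ is $p$-henselian.} We claim that $A_N$ and
    $A_N'$ are infinite for every power $N>1$ of $p$. The subgroup
    $T=k^{\times N}$ has finite index in $k^\times$. By a result of
    Turnwald \cite[Proposition~1.3]{Tu}, for any finite
    $\Delta\subset k^\times$ there is $c\in k^\times$ with
    $1-c\Delta\subset T$. Choose $\Delta$ to contain $n$ elements of
    each coset of $T$. Then $c\Delta$ contains $n$ elements of $uT$
    and $n$ elements of $u^{-1}T$. As $n$ is arbitrary, the claim
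    follows.

    By Proposition~\ref{pr:finite}, elements $a_i,a_i'$ as in Step~2
    exist. Hence $R\neq\kk$. The ring $R$ is compatible and has
    residue characteristic zero, so it is $p$-henselian. By
    Koenigsmann's result in Section~\ref{se:val}, $k$ has a nontrivial
    $p$-henselian valuation $v$. Its residue characteristic is $p$,
    because $k$ is not tamely $p$-henselian.

    \emph{Step 4: the contradiction.} Let $O$ be the valuation ring of
    $v$, so that $1+p^3O\subset k^{\times p}$. The ring $O/pO$ is
    infinite. Otherwise $v$ would be discrete, and by \eqref{eq:wild}
    a uniformizer $\pi$ and the unit $1+\pi$ would be independent in
    $J_k$.

    Choose $e\ge 1$ with $p^eu^{\pm 1}\in p^3O$. Let $D$ be $p^e$
    times a set of nonzero representatives for $O/pO$. Then
    $D\subset A_N$ and $D^{-1}\subset A_N'$ for every $N$. By
    Proposition~\ref{pr:finite}, one of $D$ and $D^{-1}$ meets only
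    finitely many classes of $\sim_m$ for infinitely many $m$, and
    hence for all $m$. Choose all the $a_i,a_i'$ of Step~2 in this
    set, and let $z=(z_i)$ be given by \eqref{eq:z}.

    If the set is $D$, then $v(a_i'-a_i)<(e+1)v(p)$, and \eqref{eq:z}
    gives $p^{e+1}z_i\in O$. The same bound holds if the set is
    $D^{-1}$, since inversion preserves cross ratios and permutes
    $0,1,\infty$. Now let $c\in k^\times$ satisfy
    $v(c)\le-(e+4)v(p)$. Then $z_i/c\in p^3O$, so
    $\kappa(z-c)=\kappa(c)$. On the other hand $\kappa(z-c)=\kappa(z)$,
    because the clan $R$ contains $0$ and $c$ but not $z$. Thus
    $\kappa$ is constant on all such $c$. This is impossible, since
    every class in $J_k$ contains such an element.
\end{proof}

\section{Proof of Main Theorem}\label{se:proof}

\begin{proof}
    The group $E$ has two generators and is not metacyclic, so
    (\ref{m3}) implies (\ref{m2}). For odd $p$, a finite $p$-group $P$
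    is metacyclic if $[P:P^p]\le p^2$ \cite[III.11.4]{Hu}. A group as
    in (\ref{m2}) therefore has a two-generator quotient of order
    $p^3$ and exponent $p$, and this quotient is $E$. So (\ref{m2})
    implies (\ref{m1}).

    If $\chr F=p$, then $\Gal(F(p)/F)$ is free by Witt's theorem
    \cite[Section~6.1]{NSW}. Condition (\ref{m1}) forces its rank to
    be at least two, and (\ref{m3}) follows. From now on assume that
    $\xi_p\in F$.

    Suppose that (\ref{m1}) holds. The obstruction to embedding
    $F(\sqrt[p]{a},\sqrt[p]{b})$ in an $E$-extension is the symbol
    $(a,b)$. So there are independent classes $[a],[b]\in J_F$ with
    $(a,b)=0$. By the Merkurjev--Suslin theorem, $[a]\otimes[b]$ is a
    linear combination of elements $[y]\otimes[1-y]$. Since
    $[a]\wedge[b]\neq 0$, some $[y]\wedge[1-y]$ is nonzero. This is
    (\ref{m4}).

    Suppose that (\ref{m4}) holds. Every finite two-generator
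    $p$-group is a quotient of a noncyclic one, so it suffices to
    realize $\Gamma$. If $\chr F=\ell>0$, put
    $K=\mathbb{F}_\ell(\xi_p)$. The element $y$ is transcendental over
    $K$, since a finite field has cyclic multiplicative group.
    Identify $y$ with $t$ and apply Theorem~\ref{th:finite} to the
    image of $G_F$ in $\Gal(\Omega/K(t))$.

    If $\chr F=0$, let $k$ be the algebraic closure of $\Q$ in $F$. A
    $\Gamma$-extension of $k$ gives one of $F$. If $k$ has none, then
    Proposition~\ref{pr:alg} leaves three cases. The case $J_k=1$ is
    the example of Section~\ref{se:main}. If $k$ is tamely
    $p$-henselian, we apply Theorem~\ref{th:tame}. Otherwise $k$ is
    thin and we apply Theorem~\ref{th:thin}. Hence (\ref{m3}) holds,
    and parts A and B are proved.

    Finally, by the example, $G_{\mathbb{C}(t)}$ maps onto the free
    pro-$p$ group of rank two. This group is projective, so the map
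    has a section. The fixed field of the image of a section has the
    free pro-$p$ group of rank two as its absolute Galois group. This
    proves part C.
\end{proof}

\section*{Acknowledgements}

The question answered here comes from the paper of Min\'a\v{c} and
Swallow \cite{MS}. Besides the sources named in the text, the proof of
Theorem~\ref{th:thin} is indebted to the work of Ware, of Arason,
Elman, and Jacob, and of Koenigsmann on constructing valuations from
multiplicative subgroups. Turnwald's result is also used, for a
related purpose, in \cite{Ps}.

\begin{thebibliography}{CMQ}

\bibitem[AI]{AI} G.~Anderson and Y.~Ihara, Pro-$l$ branched coverings
of $\mathbb{P}^1$ and higher circular $l$-units, \emph{Ann. of Math.}
\textbf{128} (1988), 271--293.

\bibitem[AEJ]{AEJ} J.~Arason, R.~Elman, and B.~Jacob, Rigid elements,
valuations, and realization of Witt rings, \emph{J. Algebra}
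\textbf{110} (1987), 449--467.

\bibitem[Br]{Br} G.~Brattstr\"om, On $p$-groups as Galois groups,
\emph{Math. Scand.} \textbf{65} (1989), 165--174.

\bibitem[CMQ]{CMQ} S.~Chebolu, J.~Min\'a\v{c}, and C.~Quadrelli,
Detecting fast solvability of equations via small powerful Galois
groups, arXiv:1310.7623.

\bibitem[CMS]{CMS} S.~Chebolu, J.~Min\'a\v{c}, and A.~Schultz, Galois
$p$-groups and Galois modules, arXiv:1411.6495.

\bibitem[Ef]{Ef} I.~Efrat, Pro-$p$ Galois groups of algebraic
extensions of $\Q$, \emph{J. Number Theory} \textbf{64} (1997),
84--99.

\bibitem[Ga]{Ga} T.~Gallai, Transitiv orientierbare Graphen,
\emph{Acta Math. Acad. Sci. Hungar.} \textbf{18} (1967), 25--66.

\bibitem[GS]{GS} P.~Gille and T.~Szamuely, \emph{Central Simple
Algebras and Galois Cohomology}, Cambridge University Press, 2006.

\bibitem[HW]{HW} Y.~Harpaz and O.~Wittenberg, Z\'ero-cycles sur les
espaces homog\`enes et probl\`eme de Galois inverse, \emph{J. Amer.
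Math. Soc.} \textbf{33} (2020), 775--805.

\bibitem[Hu]{Hu} B.~Huppert, \emph{Endliche Gruppen I}, Springer,
1967.

\bibitem[JK]{JK} F.~Jahnke and J.~Koenigsmann, Uniformly defining
$p$-henselian valuations, arXiv:1407.8156.

\bibitem[Ko]{Ko} J.~Koenigsmann, $p$-Henselian fields,
\emph{Manuscripta Math.} \textbf{87} (1995), 89--99.

\bibitem[LA]{LA} G.~Lucchini Arteche, The unramified Brauer group of
homogeneous spaces with finite stabilizer, \emph{Trans. Amer. Math.
Soc.} \textbf{372} (2019), 5393--5408.

\bibitem[Me]{Me} J.-F.~Mestre, Annulation, par changement de variable,
d'\'el\'ements de $\mathrm{Br}_2(k(x))$ ayant quatre p\^oles,
\emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{319} (1994), 529--532.

\bibitem[Mi]{Mi} J.~S.~Milne, \emph{\'Etale Cohomology}, Princeton
University Press, 1980.

\bibitem[MSS]{MSS} J.~Min\'a\v{c}, A.~Schultz, and J.~Swallow,
Automatic realizations of Galois groups with cyclic quotient of order
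$p^n$, \emph{J. Th\'eor. Nombres Bordeaux} \textbf{20} (2008),
419--430.

\bibitem[MS]{MS} J.~Min\'a\v{c} and J.~Swallow, Galois embedding
problems with cyclic quotient of order $p$, \emph{Israel J. Math.}
\textbf{145} (2005), 93--112.

\bibitem[NSW]{NSW} J.~Neukirch, A.~Schmidt, and K.~Wingberg,
\emph{Cohomology of Number Fields}, 2nd ed., Springer, 2008.

\bibitem[Ps]{Ps} P.~Pstr\k{a}gowski, The Elementary Type Conjecture is
true, arXiv:2612.34634.

\bibitem[Sc]{Sc} A.~Schultz, Parameterizing solutions to any Galois
embedding problem over $\Z/p^n\Z$ with elementary $p$-abelian kernel,
\emph{J. Algebra} \textbf{411} (2014), 50--91.

\bibitem[Tu]{Tu} G.~Turnwald, Multiplicative subgroups of finite index
in a division ring, \emph{Proc. Amer. Math. Soc.} \textbf{120} (1994),
377--381.

\bibitem[Wa]{Wa} R.~Ware, Galois groups of maximal $p$-extensions,
\emph{Trans. Amer. Math. Soc.} \textbf{333} (1992), 721--728.

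\bibitem[Wh]{Wh} G.~Whaples, Algebraic extensions of arbitrary fields,
\emph{Duke Math. J.} \textbf{24} (1957), 201--204.

\bibitem[Wi]{Wi} K.~Wickelgren, $n$-Nilpotent obstructions to $\pi_1$
sections of $\mathbb{P}^1-\{0,1,\infty\}$ and Massey products,
arXiv:1107.1790.

\end{thebibliography}

\end{document}
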